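\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\rsum}{\sideset{}{^*}\sum}

\title[Determinants on the CR sphere]{The extremals of the functional determinant on the CR sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the zeta determinants of the conformally covariant operators of the CR sphere as functions of the contact form, a problem proposed by Branson, Fontana and Morpurgo. On the three dimensional sphere we give an explicit Polyakov formula for the operator of every real order between $0$ and $4$, and we prove that its determinant is minimized exactly by the standard contact forms. For the conformal sub-Laplacian we obtain the Polyakov formula on closed strictly pseudoconvex three manifolds. We also prove that the extremal property fails, for suitable orders, in dimension five and in all large dimensions.
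\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

Zeta regularized determinants entered geometry with the work of Ray and Singer \cite{RS}. The determinant of a conformally covariant operator depends on the conformal factor through a local expression, and in low dimensions this leads to sharp extremal theorems. For surfaces the expression is due to Polyakov \cite{Pol}. Onofri \cite{Ono} deduced that the round metric maximizes the determinant of the Laplacian on $S^2$ for fixed area, and Osgood, Phillips and Sarnak \cite{OPS} treated all closed surfaces. The four dimensional formula was found by Branson and {\O}rsted \cite{BO}. The extremal problem for the conformal Laplacian was then solved on $S^4$ by Branson, Chang and Yang \cite{BCY}, and on $S^6$ by Branson \cite{Bra}.

In CR geometry the contact form takes the place of the metric. Branson, Fontana and Morpurgo proved the CR version of the Beckner--Onofri inequality. At the end of the introduction of \cite{BFM} they proposed to compute explicitly the determinants of the conformally invariant operators of low dimensional CR manifolds, and to study their extremals.

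Some structural facts are known. Stanton \cite{Sta} showed that the constant term in the heat trace of the conformal sub-Laplacian is independent of the contact form, and vanishes in dimension three. Biquard, Herzlich and Rumin \cite{BHR}, and Rumin and Seshadri \cite{RuS}, showed that the eta invariant and the torsion of the three dimensional contact complex become CR invariants after two curvature integrals are added, with coefficients that they left undetermined. The closest work is by Maalaoui \cite{Maa}. He gave a formula of Polyakov type, and an existence result for maximizers, for an operator of the critical order acting on pluriharmonic functions, under pluriharmonic changes of the contact form. For the conformal sub-Laplacian, and for the other operators of order below the critical one, we know of no explicit formula and no extremal theorem in the literature. The difficulty is that the symbolic calculus is not commutative even at the principal level.

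We avoid symbolic computations by means of an idea from the work of Hartmann and Spreafico on the analytic torsion of a cone \cite{HS}, which builds on \cite{Spr}. The spectrum of a cone is a double sequence. They decompose it over a simple sequence, using expansions that are uniform in the other variable. The contribution of the poles is a universal local quantity, and they evaluate it on spheres. The spectrum of the CR sphere is a double sequence too. We show that the second variation of the determinant is the residue of a double series, and we compute this residue by a decomposition of the same kind. In dimension three, locality then recovers the whole functional from two second variations.

We now fix the notation needed for the statements. Let $S^{2n+1}\subset\C^{n+1}$ carry the contact form $\theta=i(\bar\partial-\partial)|z|^2$, and put $c=\frac{n+1}{2}$. For $0<\gamma<c$, the intertwining operator $P_\gamma$, of order $4\gamma$, acts on the spherical harmonics $\Ha_{p,q}$ of bidegree $(p,q)$ as multiplication by
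\[
\frac{\Gamma(p+c+\gamma)}{\Gamma(p+c-\gamma)}\,\frac{\Gamma(q+c+\gamma)}{\Gamma(q+c-\gamma)}.
\]
The operator $P_{1/2}$ is the conformal sub-Laplacian. More generally, if $2\gamma$ is an integer then $P_\gamma$ is a CR invariant power of the sub-Laplacian \cite{GG}. The operator of the contact form $\hat\theta=e^u\theta$, with $u$ smooth and real, is
\[
P_\gamma(\hat\theta)=e^{-(c+\gamma)u}P_\gamma\, e^{(c-\gamma)u}.
\]
We show in Section \ref{s4} that $\zeta(s,u)=\Tr P_\gamma(\hat\theta)^{-s}$ is regular at $s=0$, and we set $\log\det P_\gamma(\hat\theta)=-\zeta'(0,u)$. This determinant is unchanged when $\hat\theta$ is multiplied by a constant, so no volume constraint is needed. We call \emph{standard} the contact forms $k\phi^*\theta$, where $k>0$ is a constant and $\phi$ is a CR automorphism. We write $T$, $\Delta_b$, $R$ and $A$ for the Reeb field, the sub-Laplacian, the Webster curvature and the torsion, normalized as in Section \ref{s21}.

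\begin{theo}\label{t1}
Let $0<\gamma<1$. For every contact form $\hat\theta=e^u\theta$ on $S^3$,
\begin{equation}\label{main}
\log\frac{\det P_\gamma(\hat\theta)}{\det P_\gamma(\theta)}
=a(\gamma)\int|\hat A|^2\,\hat\theta\wedge d\hat\theta+b(\gamma)\int u\,(\Delta_b^2+T^2)u\;\theta\wedge d\theta,
\end{equation}
where $a(\gamma)$ and $b(\gamma)$ are the positive numbers
\[
a(\gamma)=\frac1{2\pi}\int_0^\gamma(\gamma^2-z^2)\frac{z^3\cot\pi z}{1-4z^2}\,dz,\qquad
b(\gamma)=\frac1{32}\int_0^\gamma(\gamma^2-z^2)\frac{z^2}{\sin^2\pi z}\,dz.
\]
\end{theo}

\begin{corol}\label{c1}
For every $0<\gamma<1$ and every contact form $\hat\theta=e^u\theta$ on $S^3$,
\[
\det P_\gamma(\hat\theta)\geq\det P_\gamma(\theta),
\]
with equality if and only if $\hat\theta$ is standard.
\end{corol}

The Beckner--Onofri functional, whose appearance was expected in \cite{BFM}, does not occur in \eqref{main}. This reflects the vanishing of $\zeta(0,u)$. For the conformal sub-Laplacian $L=\Delta_b+R/4$ the formula extends to curved manifolds.

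\begin{theo}\label{t2}
Let $M$ be a closed strictly pseudoconvex CR manifold of dimension three with $\ker L=0$. Then
\[
\log\det|L|-\frac{9\zeta_R(3)-\pi^2\log2}{384\pi^4}\int_MR^2\,\theta\wedge d\theta
+\frac{63\zeta_R(3)-10\pi^2\log2}{384\pi^4}\int_M|A|^2\,\theta\wedge d\theta
\]
does not depend on the contact form $\theta$. Here $\zeta_R$ is the Riemann zeta function. If a contact form has $A=0$ and constant $R$, then it minimizes $\det|L|$ among all the contact forms of the CR structure.
\end{theo}

The last result shows that Corollary \ref{c1} does not extend to all dimensions.

\begin{theo}\label{t3}
The standard contact form of $S^{2n+1}$ is a saddle point of $\det P_\gamma$ in the following cases:
\begin{enumerate}
\item $n=2$, and $\gamma<\frac32$ is sufficiently close to $\frac32$;
\item $n$ is sufficiently large, and $2\gamma$ is the largest odd integer not exceeding $n$.
\end{enumerate}
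\end{theo}

Two questions are not settled here. We do not treat the critical order $\gamma=c$, and we do not decide whether the standard form is extremal for the conformal sub-Laplacian itself when $n\geq2$.

\section{Preliminaries and notation}

This section collects the known results that we use. Throughout, $\N=\{0,1,2,\dots\}$, $dv=\theta\wedge(d\theta)^n$, and $Q=2n+2$. A hat marks the quantities of $\hat\theta=e^u\theta$.

\subsection{Pseudohermitian three manifolds}\label{s21}

We follow Lee \cite{Lee1,Lee2}. Choose a coframe with $d\theta=i\theta^1\wedge\theta^{\bar1}$, and let $T,Z_1,Z_{\bar1}$ be the dual frame. The indices $0,1,\bar1$ denote Tanaka--Webster derivatives, $\Delta_bu=-u_{1\bar1}-u_{\bar11}$, and $|A|^2=|A_{11}|^2$. The Bianchi identity is $R_0=2\Re A_{11,\bar1\bar1}$. In the frame $Z_1$,
\begin{equation}\label{conf}
\hat R=e^{-u}\left(R+2\Delta_bu-2|u_1|^2\right),\qquad \hat A_{11}=A_{11}+iu_{11}-iu_1^2,
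\end{equation}
while $|\hat A|^2=e^{-2u}|\hat A_{11}|^2$ and $d\hat v=e^{2u}dv$. Hence, on a closed manifold, the derivatives along $e^{\epsilon u}\theta$ at $\epsilon=0$ are
\begin{equation}\label{var}
\frac{d}{d\epsilon}\int R^2dv=4\int u\,\Delta_bR\,dv,\qquad
\frac{d}{d\epsilon}\int|A|^2dv=2\int u\,\Im A_{11,\bar1\bar1}\,dv.
\end{equation}

The identity in the next lemma is a case of the transformation law of the total $Q'$-curvature of Case and Yang \cite{CY}. We include the short proof.

\begin{lem}\label{l21}
If $M$ is closed, $A=0$ and $R$ is constant, then
\[
\int\hat R^2d\hat v-\int R^2dv=4\int|\hat A|^2d\hat v+3\int u(\Delta_b^2+T^2)u\,dv,
\]
and the last integral is non negative.
\end{lem}

\begin{proof}
The commutation relations are $u_{1\bar1}-u_{\bar11}=iu_0$, $u_{10}=u_{01}$, and $u_{11\bar1}-u_{1\bar11}=iu_{10}+Ru_1$. Integration by parts gives
\begin{equation}\label{boch}
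4\int|u_{11}|^2dv=\int\left((\Delta_bu)^2+3u_0^2-2Ru\Delta_bu\right)dv.
\end{equation}
Expand the integral of $(R+2\Delta_bu-2|u_1|^2)^2-4|u_{11}-u_1^2|^2$ in powers of $u$. The linear and quartic parts vanish. The cubic part vanishes because $\Re\int u_{11}u_{\bar1}^2dv=\int|u_1|^2\Delta_bu\,dv$. By \eqref{boch}, the quadratic part is $3\int((\Delta_bu)^2-u_0^2)dv$. Finally, $\Delta_b^2+T^2$ is the product of the Kohn Laplacians $\Delta_b\pm iT$, which are non negative and commute when $A=0$.
\end{proof}

On $(S^3,\theta)$ we have $A=0$, $R=1$, and the volume is $16\pi^2$. On $\Ha_{p,q}$,
\begin{equation}\label{eig}
\Delta_b=pq+\tfrac12(p+q),\qquad T=\tfrac i2(p-q).
\end{equation}
The theorem of Jerison and Lee \cite{JL1} states that
\begin{equation}\label{JL}
\int_{S^3}\hat R\,d\hat v\geq4\pi\left(\int_{S^3}d\hat v\right)^{1/2},
\end{equation}
with equality only for the standard contact forms.

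\subsection{The spectrum of the CR sphere}\label{s22}

We label $\Ha_{p,q}$ by $x=p+\frac n2$ and $y=q+\frac n2$, and introduce the polynomials
\[
d(x)=\prod_{j=1}^{n-1}\left(x-\frac n2+j\right),\qquad \varpi(X)=\prod_{j=1}^{n}(X-c+j).
\]
They have the parities of $n-1$ and $n$ respectively, and $(x\pm\frac n2)d(x)=\varpi(x\pm\frac12)$. With $\nu=n!(n-1)!$,
\[
\dim\Ha_{p,q}=\nu^{-1}(x+y)d(x)d(y).
\]
With respect to the invariant probability measure, the projection on $\Ha_{p,q}$ has kernel $\dim\Ha_{p,q}\cdot\varphi_{p,q}(z\cdot\bar z')$, where $\varphi_{p,q}$ is the disc polynomial with $\varphi_{p,q}(1)=1$ \cite{Fol}. We have $\varphi_{2,0}(w)=w^2$, $\varphi_{1,1}(w)=((n+1)|w|^2-1)/n$, $\varphi_{q,p}=\overline{\varphi_{p,q}}$, and the classical recurrence
\begin{equation}\label{rec}
(p+q+n)\,w\,\varphi_{p,q}=(p+n)\varphi_{p+1,q}+q\,\varphi_{p,q-1}.
\end{equation}

The eigenvalues of $P_\gamma$ form the double sequence $f(x)f(y)$, where $f(x)=\Gamma(x+\frac12+\gamma)/\Gamma(x+\frac12-\gamma)$. By the Stirling expansion, $x^{-2\gamma}f(x)$ is a smooth positive function of $1/x\in[0,2/n]$. Its Taylor series at $0$ is even and starts with $1$. For $X\geq c$ we put
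\begin{equation}\label{ell}
\ell(X)=\log\frac{f(X+\frac12)}{f(X-\frac12)}=\log\frac{X+\gamma}{X-\gamma},\qquad\text{so that}\qquad \coth\frac{\ell(X)}2=\frac X\gamma.
\end{equation}

We use two further facts from \cite[Section 1]{BFM}. The first is the intertwining property: for every CR automorphism $\phi$, pull back by $\phi$ carries $P_\gamma(\hat\theta)$ to $P_\gamma(\phi^*\hat\theta)$. The second is that the kernel of $P_\gamma^{-1}$ is a constant multiple of $|1-z\cdot\bar z'|^{2\gamma-2c}$.

\subsection{Sobolev spaces and commutators}

Let $W^a$ be the Folland--Stein space of real order $a$ on the sphere, defined by the multiplier $(xy)^{a/2}$. Let $\Op^m$ be the space of the operators that are bounded from $W^{a+m}$ to $W^a$ for all $a$. Then $P_\gamma^{\pm1}\in\Op^{\pm4\gamma}$. Point masses belong to $W^{-a}$ for $a>Q/2$, so operators in $\Op^m$ have continuous kernels when $m<-Q$.

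Heisenberg pseudodifferential operators of order $m$ belong to $\Op^m$, and their commutators with smooth functions have order $m-1$; see \cite{BG} and \cite[Chapter 3 and Section 5.5]{Pon}. The operator $P_\gamma^{-1}$ is such an operator, of order $-4\gamma$. Indeed, the Cayley transform turns its kernel into a smooth multiple of the power $4\gamma-Q$ of the Kor\'anyi distance.

Write $\ad^j$ for any $j$-fold commutator with smooth functions. Iterating the identity $[P_\gamma,h]=-P_\gamma[P_\gamma^{-1},h]P_\gamma$, we obtain
\begin{equation}\label{comm}
\ad^jP_\gamma\in\Op^{4\gamma-j}.
\end{equation}
The dependence on the $j$ functions is continuous, by the closed graph theorem.

\section{Residues of a class of double series}

This section contains the version of the spectral decomposition of \cite{Spr,HS} that we need. The two indices now play symmetric roles, so we decompose over each of them in turn.

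Suppose that $e(Y)$ has an asymptotic expansion in even powers of $Y$. Then $\sum_{Y\in Y_0+\N}e(Y)Y^{-s}$ has a meromorphic continuation that is regular at $s=0$. We denote its value at $s=0$ by $\sum^*e(Y)$.

\begin{prop}\label{dec}
Let $X_0,Y_0>0$, and let $t(X,Y,s)=r(X,Y)F(1/X,1/Y,s)$, where:
\begin{enumerate}
\item $r$ is rational, $r(-X,-Y)=-r(X,Y)$, and the denominator of $r$ is a polynomial in $X+Y$ without zeros in $[X_0+Y_0,\infty)$;
\item $F$ is smooth on $[0,1/X_0]\times[0,1/Y_0]\times\C$ and entire in $s$, and its Taylor series in the first two variables at $(0,0)$ contains only terms of even total degree.
\end{enumerate}
Let $e_1(Y)$ be the coefficient of $X^{-1}$ in the expansion of $t(X,Y,0)$ for large $X$, and let $e_2(X)$ be the coefficient of $Y^{-1}$ in the expansion for large $Y$. Then
\[
Z(s)=\sum_{X\in X_0+\N}\ \sum_{Y\in Y_0+\N}t(X,Y,s)(XY)^{-2\gamma s}
\]
extends meromorphically to $\C$, with at most a simple pole at $s=0$, and
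\[
\Res_{s=0}Z(s)=\frac1{2\gamma}\left(\ \rsum_{Y\in Y_0+\N}e_1(Y)+\rsum_{X\in X_0+\N}e_2(X)\right).
\]
\end{prop}

\begin{proof}
Choose a smooth function $\chi$ on $[0,\infty)$ that vanishes on $[2,\infty)$ and satisfies $\chi(\beta)+\chi(1/\beta)=1$. By symmetry, it suffices to show that the series with the additional factor $\chi(Y/X)$ produces the term with $e_1$. We also insert a smooth factor in $X$ that vanishes up to a large constant and equals $1$ near infinity. This changes only finitely many terms.

For a large odd integer $m$, the general term is now
\[
(XY)^{-2\gamma s}X^m\,\Phi(1/Y,Y/X,s),
\]
where $\Phi(\alpha,\beta,s)$ is smooth for $0\leq\alpha\leq1/Y_0$ and $\beta\geq0$, and vanishes for $\beta\geq2$. Since $1/X=\alpha\beta$, the parity assumptions imply that the Taylor series of $\Phi$ in $\alpha$ at $\alpha=0$ is even.

For fixed $Y$, the function $X\mapsto X^{m-2\gamma s}\Phi(1/Y,Y/X,s)$ vanishes for $X\leq\max(Y/2,X_0)$. Its $j$-th derivative is $O(X^{m-2\gamma\Re s-j})$, uniformly in $Y$. By the Euler--Maclaurin formula, its sum over $X$ differs from its integral by an entire function of $s$ that decreases rapidly in $Y$. Up to an entire function, the series is therefore
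\[
\sum_YY^{m+1-4\gamma s}M(1/Y,s),\qquad M(\alpha,s)=\int_0^\infty\beta^{2\gamma s-m-2}\Phi(\alpha,\beta,s)\,d\beta.
\]

Taylor expansion in $\beta$ shows that $M$ is meromorphic in $s$ with simple poles. Its residue at $s=0$ is $1/(2\gamma)$ times the coefficient of $\beta^{m+1}$ in $\Phi(\alpha,\beta,0)$. Hence
\[
Y^{m+1}\Res_{s=0}M(1/Y,s)=\frac{e_1(Y)}{2\gamma}.
\]
Next expand $sM(\alpha,s)$ in $\alpha$. This writes $s$ times the series as a convergent remainder plus multiples of the Hurwitz zeta functions $\zeta_H(4\gamma s+2j-m-1,Y_0)$, with $j\in\N$. All of these are regular at $s=0$, because $m+1$ is even. The formula follows.
\end{proof}

\section{The zeta function of a contact form}\label{s4}

In this section we prove that the variation of the determinant is local. Since $P=P_\gamma$ is in general not a differential operator, we give a direct argument. The meromorphic continuation will come from the dilations of the sphere, as in the classical regularization of homogeneous distributions.

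For a smooth positive function $\sigma$, put $C_\sigma=P\sigma^{-1}$ and $G=(P-\lambda\sigma)^{-1}$, so that $(C_\sigma-\lambda)^{-1}=\sigma G$. For $\Re s>0$,
\begin{equation}\label{seeley}
C_\sigma^{-s}=\frac1{2\pi i}\int_\Lambda\lambda^{-s}\sigma G\,d\lambda,
\end{equation}
where the suitably oriented contour $\Lambda$ runs along both sides of the negative real axis and around a small circle about the origin.

The operator $C_\sigma$ is conjugate, by a function, to a positive self adjoint operator. So its resolvent is $O(|\lambda|^{-1})$ on $L^2$ for $\lambda\in\Lambda$. Since $C_\sigma:W^{a+4\gamma}\to W^a$ is an isomorphism, the same bound holds on $W^{4\gamma j}$ for $j\in\Z$, and on every $W^a$ by interpolation. Using also $PG=1+\lambda\sigma G$, we get
\begin{equation}\label{res}
G=O(|\lambda|^{-1})\ \text{ in }\Op^0,\qquad G=O(1)\ \text{ in }\Op^{-4\gamma}.
\end{equation}

Write $C_\sigma^{-s}=C_\sigma^{-m}C_\sigma^{m-s}$, with $m$ an integer and $4\gamma m>Q$. This shows that, for $\Re s>m$, the operator $C_\sigma^{-s}$ and its derivatives with respect to $\sigma$ have continuous kernels. Let $K_s(z,\sigma)$ be the kernel of $C_\sigma^{-s}$ at $(z,z)$, with respect to $dv$.

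If $\sigma=e^{2\gamma u}$, then $C_\sigma$ is conjugate to $P_\gamma(\hat\theta)$ by a function. Hence $K_s\,dv$ is also the diagonal density of $P_\gamma(\hat\theta)^{-s}$. For large $\Re s$,
\begin{equation}\label{first}
\zeta(s,u)=\int K_s\,dv,\qquad \frac{d}{d\epsilon}\Big|_{\epsilon=0}\zeta(s,u+\epsilon u')=2\gamma s\int u'K_s\,dv.
\end{equation}

We allow all the data to depend smoothly on finitely many parameters. We call a function of $s$ \emph{negligible} if it extends holomorphically to $\Re s>-1$, smoothly in the parameters, and vanishes at $s=0$. Fix a point $o$ of the sphere.

\begin{lem}\label{negl}
Let $h_1,\dots,h_k$ be smooth functions vanishing at $o$, and assume that the sum of their orders of vanishing is at least $2Q$. Then the $k$-th derivative of $\sigma\mapsto K_s(o,\sigma)$ in the directions $h_1,\dots,h_k$ is negligible.
\end{lem}

\begin{proof}
Let $\mathrm{ev}$ denote evaluation at $o$. The derivative of $\mathrm{ev}\circ\sigma G$ is the sum, over the orderings of the $h_i$, of
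\[
\sigma(o)\,\lambda^k\;\mathrm{ev}\circ Gh_1G\cdots h_kG.
\]
Write each $h_i$ as a finite sum of products of functions vanishing at $o$, in such a way that every resulting term has at least $2Q$ of these factors. If $h(o)=0$, then $\mathrm{ev}\circ Bh=\mathrm{ev}\circ[B,h]$ for any operator $B$. Apply this to the factors one at a time, from left to right. We obtain a finite sum of terms
\begin{equation}\label{term}
\sigma(o)\,\mathrm{ev}\circ\lambda^k(\ad^{j_1}G)\cdots(\ad^{j_k}G)\,G,\qquad j_1+\dots+j_k\geq2Q.
\end{equation}

Since $[G,h]=-G[P,h]G$, the operator $\ad^jG$ is a linear combination of products
\[
G(\ad^{i_1}P)G\cdots(\ad^{i_r}P)G,\qquad i_1+\dots+i_r=j.
\]
By \eqref{comm} and \eqref{res}, it is $O(|\lambda|^{-1})$ in $\Op^{-j}$. If $j\geq1$, it is also $O(|\lambda|^{-2})$ in $\Op^{4\gamma-j}$. Use the second bound for one factor of \eqref{term}, and the first bound for the others. The operator in \eqref{term} is then $O(|\lambda|^{-2})$ in $\Op^{4\gamma-2Q}$.

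Now $4\gamma-2Q<-Q$. So the kernel of this operator at $(o,o)$ is a function of $\lambda$ that is holomorphic near $(-\infty,0]$ and on the small disc, and is $O(|\lambda|^{-2})$ on $\Lambda$. Its integral against $\lambda^{-s}$ over $\Lambda$ is holomorphic for $\Re s>-1$. At $s=0$ the two rays cancel, and the circle contributes zero. Derivatives with respect to parameters satisfy the same bounds, because $\dot G=\lambda G\dot\sigma G$.
\end{proof}

Take Heisenberg coordinates centred at $o$, by a Cayley transform, and write $\hat\theta=e^U\theta_H$. Here $\theta_H$ is the left invariant contact form, normalized to agree with $\theta$ at $o$. Each Taylor coefficient of $U$ has a weight, equal to the degree of its monomial under the Heisenberg dilations $\delta_r$.

\begin{prop}\label{local}
The function $K_s(z,e^{2\gamma u})$ extends meromorphically to $\Re s>-1$, smoothly in $z$ and in parameters, and is regular at $s=0$. The value $K_0(o,e^{2\gamma u})$ is a universal polynomial of weight $Q$ in the Taylor coefficients of $U-U(o)$.
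\end{prop}

\begin{proof}
Write $\sigma=\sigma(o)(1+h)$, so that $K_s(o,\sigma)=\sigma(o)^sK_s(o,1+h)$. Apply the Taylor formula to $t\mapsto K_s(o,1+th)$, with integral remainder of order $2Q$. By Lemma \ref{negl}, the remainder is negligible, and up to negligible functions the other terms depend only on the jet of order $2Q-1$ of $h$. Therefore
\begin{equation}\label{jet}
K_s(o,e^{2\gamma u})=e^{2\gamma sU(o)}\sum_\mu Z_\mu(s)\,\mu(U)+\text{negligible}.
\end{equation}
Here $\mu$ runs over a finite set of monomials in the Taylor coefficients of $U-U(o)$. The functions $Z_\mu$ are holomorphic for large $\Re s$, and do not depend on $u$.

The dilation $\delta_r$ is a CR automorphism of the sphere. It fixes $o$, has Jacobian $r^Q$ there, and changes $U$ into $U\circ\delta_r+2\log r$. By the intertwining property, this change multiplies the left side of \eqref{jet} by $r^Q$. On the right side, it multiplies a term of weight $j$ by $r^{4\gamma s+j}$. The jet of $U$ is arbitrary, so for every $\mu$ of weight $j$ and every $r>0$ the function
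\[
\left(r^{4\gamma s+j}-r^Q\right)Z_\mu(s)
\]
is negligible. Hence $Z_\mu$ is meromorphic for $\Re s>-1$. If $j\neq Q$, it vanishes at $s=0$. If $j=Q$, it is regular at $s=0$, because for $r\neq1$ the first factor has a simple zero there.

This proves the statements at $o$. The other points are reached by unitary transformations, which we treat as parameters.
\end{proof}

\begin{corol}\label{c41}
We have $\zeta(0,u)=0$ for all $u$, and
\begin{equation}\label{anom}
\frac{d}{d\epsilon}\Big|_{\epsilon=0}\log\det P_\gamma(e^{\epsilon u'}\hat\theta)=-2\gamma\int u'K_0\,dv.
\end{equation}
In particular, the determinant is scale invariant, and $\theta$ is a critical point.
\end{corol}

\begin{proof}
By \eqref{first} and Proposition \ref{local}, formula \eqref{anom} holds and $\zeta(0,u)$ does not depend on $u$. Moreover,
\[
\zeta(s,0)=\frac2\nu\sum_{x\in\frac n2+\N}d(x)f(x)^{-s}\sum_{x\in\frac n2+\N}x\,d(x)f(x)^{-s}.
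\]
Both factors are regular at $s=0$, since the non constant terms in the expansion of $(x^{-2\gamma}f(x))^{-s}$ are divisible by $s$. One of the polynomials $d(x)$ and $xd(x)$ is even. At $s=0$ the corresponding factor is the regularized sum of this polynomial, which is zero by \eqref{A1} in the Appendix. Finally, for $u=0$ the function $K_0$ is constant with integral zero.
\end{proof}

\section{The second variation of the determinant}

Let $u$ be real, and assume that the mean value of $u^2$ is $1$. We denote by $H(u)$ the coefficient of $\epsilon^2$ in $\log\det P_\gamma(e^{\epsilon u}\theta)$. Put
\[
\Omega(z)=\Gamma(c+z)^2\,\Gamma(c-z)^2=\frac{\pi^2\varpi(z)^2}{\sin^2\pi(z-c)},\qquad \psi(z)=\frac{z\sin2\pi z}{1-4z^2}.
\]
The purpose of this section is to prove the following formulas.

\begin{prop}\label{hess}
For all $n\geq1$ and $0<\gamma<c$,
\begin{align}
\label{h11}H(u)&=(-1)^{n-1}\frac{n+1}{n!^2}\int_0^\gamma(\gamma^2-z^2)\,\Omega(z)\,dz,&&u\in\Ha_{1,1},\\
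\label{h20}H(u)&=(-1)^{n-1}\frac{2n}{\pi\,n!^2}\int_0^\gamma(\gamma^2-z^2)\,\Omega(z)\psi(z)\,dz,&&u\in\Ha_{2,0}\oplus\Ha_{0,2}.
\end{align}
\end{prop}

\subsection{Reduction to a residue}

Let $u_{jk}$ be the matrix of multiplication by $u$ in an orthonormal basis of spherical harmonics, and let $\lambda_j$ be the eigenvalues of $P$. For $\sigma=e^{2\gamma\epsilon u}$, the derivative of $C_\sigma$ at $\epsilon=0$ is $-2\gamma Pu$. Differentiate \eqref{first} once more, using \eqref{seeley}. For large $\Re s$, the coefficient of $\epsilon^2$ in $\zeta(s,\epsilon u)$ is
\[
-\gamma^2s\sum_{j,k}|u_{jk}|^2(\lambda_j+\lambda_k)\frac{\lambda_j^{-s}-\lambda_k^{-s}}{\lambda_j-\lambda_k},
\]
where the quotient is a derivative when $\lambda_j=\lambda_k$. Second variations of zeta functions are used in the Riemannian setting in \cite{Mor,Oki}.

Since $\sum_{j,k}|u_{jk}|^2\lambda_j^{-s}=\zeta(s,0)$, this coefficient equals $\gamma^2s^2\left(2\zeta(s,0)+Z(s)\right)$, where
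\[
Z(s)=\sum_{j,k}|u_{jk}|^2(\lambda_j\lambda_k)^{-s/2}\,\kappa\!\left(\log\frac{\lambda_k}{\lambda_j},s\right),\qquad
\kappa(\xi,s)=\frac2s\coth\frac\xi2\,\sinh\frac{s\xi}2-2\cosh\frac{s\xi}2.
\]
The function $\kappa$ is smooth and even in $\xi$, entire in $s$, and satisfies
\[
\kappa(0,s)=0,\qquad\kappa(\xi,0)=\xi\coth\frac\xi2-2.
\]
By Proposition \ref{local}, differentiation in $\epsilon$ commutes with continuation in $s$. Therefore
\begin{equation}\label{Hres}
H(u)=-\gamma^2\Res_{s=0}Z(s).
\end{equation}

We group the terms of $Z$ according to pairs $(\Ha_{p,q},\Ha_{p',q'})$. Let $\Pi$ and $\Pi'$ be the two projections, and let $h\in\Ha_{a,b}$ be such that $|h|^2$ has mean value $1$. By the Schur lemma, the Hilbert--Schmidt norm of $\Pi'h\Pi$ does not depend on the choice of $h$. Averaging over an orthonormal basis of $\Ha_{a,b}$ gives the \emph{weight} of the pair:
\begin{equation}\label{weight}
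\|\Pi'h\Pi\|^2_{HS}=\dim\Ha_{p,q}\cdot\left(\text{coefficient of $\varphi_{p',q'}$ in $\varphi_{a,b}\varphi_{p,q}$}\right).
\end{equation}

We label a pair by the midpoint $(X,Y)$ of $(x,y)$ and $(x',y')$. In all the cases below, the weight is an odd rational function of $(X,Y)$, and $\xi=\log(\lambda_k/\lambda_j)$ is an odd analytic function of $(1/X,1/Y)$. By Section \ref{s22}, the function $(\lambda_j\lambda_k)^{1/2}(XY)^{-2\gamma}$ is smooth and positive in $(1/X,1/Y)$, with even Taylor series. So Proposition \ref{dec} applies.

We will also use that the coefficient of $X^{-1}$ at infinity of a rational function is the sum of its finite residues.

\subsection{The case $u\in\Ha_{1,1}$}

The diagonal pairs do not contribute. The other pairs are $(x,y)\to(x+1,y+1)$ and their reverses. By \eqref{rec}, \eqref{ell} and \eqref{weight}, they have $X,Y\in c+\N$, weight
\[
\frac{n+1}{n\nu}\,\frac{\varpi(X)\varpi(Y)}{X+Y},
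\]
and, up to a common sign,
\[
\xi=\ell(X)+\ell(Y),\qquad\coth\frac\xi2=\frac{XY+\gamma^2}{\gamma(X+Y)}.
\]

The terms of $\kappa(\xi,0)$ that do not contain $\ell(Y)$ contribute to $e_1(Y)$ an even polynomial divisible by $\varpi(Y)$. Its regularized sum is zero, by \eqref{A1}. For the term containing $\ell(Y)$ we need
\[
\Res_{X=-Y}\frac{\varpi(X)\varpi(Y)(XY+\gamma^2)}{\gamma(X+Y)^2}=\frac{(-1)^{n-1}}{2\gamma}E'(Y),\qquad E(Y)=(\gamma^2-Y^2)\varpi(Y)^2.
\]
By symmetry $e_2=e_1$, and the reverse pairs give another factor $2$. Proposition \ref{dec}, together with \eqref{Hres} and \eqref{A2}, gives
\[
H(u)=(-1)^n\frac{n+1}{n\nu}\rsum_{Y\in c+\N}E'(Y)\ell(Y)=(-1)^{n-1}\frac{n+1}{n\nu}\int_0^\gamma E'(z)\,\pi\cot\pi(z-c)\,dz.
\]
The function $E(z)\cot\pi(z-c)$ is smooth on $[0,\gamma]$ and vanishes at both ends. Integration by parts proves \eqref{h11}.

\subsection{The case $u\in\Ha_{2,0}\oplus\Ha_{0,2}$}

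Write $u=(h+\bar h)/\sqrt2$, with $h\in\Ha_{2,0}$. Multiplication by $h$ raises $p-q$ by $2$, and multiplication by $\bar h$ is its adjoint. So we may replace $u$ by $h$ in the definition of $Z$. By \eqref{rec} there are three kinds of pairs.

\emph{The pairs $(x,y)\to(x+1,y-1)$.} Here $X,Y\in c+\N$, the weight is
\[
\frac{\varpi(X)\varpi(Y)}\nu\left(\frac1{X+Y+1}+\frac1{X+Y-1}\right),
\]
and
\[
\xi=\ell(X)-\ell(Y),\qquad\coth\frac\xi2=\frac{\gamma^2-XY}{\gamma(X-Y)}.
\]
As before, $e_2=e_1$, and only the term containing $\ell(Y)$ has a non zero regularized sum. The coefficient of $\ell(Y)$ is the weight multiplied by $(XY-\gamma^2)/(\gamma(X-Y))$. This rational function of $X$ has residue $4g(Y)/(\gamma\nu)$ at $X=Y$, and residues $(-1)^nm(Y\mp\frac12)/\nu$ at $X=-Y\pm1$, where
\[
g(Y)=\frac{Y\varpi(Y)^2(Y^2-\gamma^2)}{4Y^2-1},\qquad
m(V)=\varpi(V-\tfrac12)\,\varpi(V+\tfrac12)\,\frac{V^2-\frac14+\gamma^2}{2\gamma V}.
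\]
The contribution of these pairs to the residue of $Z$ is therefore
\begin{equation}\label{r1}
\frac1{\gamma\nu}\rsum_{Y\in c+\N}\ell(Y)\left(\frac4\gamma\,g(Y)+(-1)^n\left(m(Y-\tfrac12)+m(Y+\tfrac12)\right)\right).
\end{equation}

\emph{The pairs $(x,y)\to(x+2,y)$.} Here $X\in c+\frac12+\N$ and $Y\in\frac n2+\N$, the weight is
\[
\frac{(X^2-\frac{n^2}4)\,d(X)d(Y)}{\nu\,(X+Y)},
\]
and
\[
\xi=\ell(X-\tfrac12)+\ell(X+\tfrac12),\qquad\coth\frac\xi2=\frac{X^2-\frac14+\gamma^2}{2\gamma X}.
\]
The coefficient $e_1(Y)$ is an even polynomial divisible by $d(Y)$, while
\[
e_2(X)=\frac{(-1)^{n-1}}\nu\left(m(X)\left(\ell(X-\tfrac12)+\ell(X+\tfrac12)\right)-2\left(X^2-\tfrac{n^2}4\right)d(X)^2\right).
\]
Both polynomials have regularized sum zero, by \eqref{A1}. In the remaining sum we substitute $Y=X\mp\frac12$, and use $m(c-\frac12)=0$. The substitution does not affect the regularization. Indeed,
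\[
\sum_\pm\ell(Y)\,m(Y\pm\tfrac12)\left(\left(1\pm\frac1{2Y}\right)^{-s}-1\right)
\]
is even in $Y$ and vanishes at $s=0$. So the contribution of these pairs is
\begin{equation}\label{r2}
\frac{(-1)^{n-1}}{2\gamma\nu}\rsum_{Y\in c+\N}\ell(Y)\left(m(Y-\tfrac12)+m(Y+\tfrac12)\right).
\end{equation}

\emph{The pairs $(x,y)\to(x,y-2)$.} Their series is obtained from the previous one by exchanging $X$ and $Y$. So they contribute \eqref{r2} again.

In the total, the terms containing $m$ cancel. By \eqref{Hres}, \eqref{r1} and \eqref{A2},
\[
H(u)=-\frac4\nu\rsum_{Y\in c+\N}g(Y)\ell(Y)=\frac4\nu\int_0^\gamma g(z)\,\pi\cot\pi(z-c)\,dz.
\]
Since $\varpi(z)^2\pi\cot\pi(z-c)=(-1)^{n-1}\Omega(z)\sin(2\pi z)/(2\pi)$, this is \eqref{h20}. The proof of Proposition \ref{hess} is complete.

\section{The proofs of Theorems \ref{t1} and \ref{t2}}

In this section $n=1$. We first determine the form of the anomaly, and then its coefficients.

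\subsection{The local form of the anomaly}

Define the real function $I(\hat\theta)$ by $K_0\,dv=I(\hat\theta)\,d\hat v$. By the intertwining property, $I(\phi^*\hat\theta)=\phi^*I(\hat\theta)$ for every CR automorphism $\phi$.

\begin{lem}\label{inv}
There are real constants $k_1,\dots,k_5$, depending only on $\gamma$, such that for every contact form $e^u\theta$ on $S^3$, omitting the hats,
\begin{equation}\label{list}
I=k_1R^2+k_2|A|^2+k_3R_0+k_4\Delta_bR+k_5\Im A_{11,\bar1\bar1}.
\end{equation}
\end{lem}

\begin{proof}
We normalize the jet of $U$, as Jerison and Lee do in \cite{JL2}. A dilation gives $U(o)=0$. The three dimensional unipotent group of automorphisms fixing $o$ then allows us to remove first the horizontal part of $dU(o)$, and next its vertical part. So we may assume $U(o)=0$ and $dU(o)=0$.

Let $U^{(j)}$ be the part of weight $j$ of the Taylor series of $U$. We claim that its coefficients are universal polynomials of weight $j$ in the curvature, the torsion and their horizontal covariant derivatives at $o$. Here $R$ and $A$ have weight $2$, and each derivative adds $1$.

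By \eqref{conf}, the horizontal covariant derivatives of order $j-2$ of $\hat A_{11}$ and $\hat R$ at $o$ are the corresponding left invariant derivatives of $iZ_1^2U^{(j)}$ and $2\Delta_bU^{(j)}$, up to polynomials in the coefficients of lower weight. By induction, it is enough to see that $Z_1^2U^{(j)}$ and $\Delta_bU^{(j)}$ determine $U^{(j)}$.

Let $V$ be a real polynomial on the Heisenberg group, homogeneous of weight $j\geq2$, with $dV(o)=0$ and $Z_1^2V=\Delta_bV=0$. From $[Z_{\bar1},Z_1]=iT$ we get $Z_{\bar1}Z_1V=\frac i2TV$, and then
\[0=Z_{\bar1}Z_1^2V=\tfrac{3i}2\,Z_1TV.
\]
So the real function $TV$ is constant, and hence zero. Then $Z_1V$ is annihilated by $Z_1$ and $Z_{\bar1}$, so it is constant, and $V=0$. This proves the claim.

By Proposition \ref{local}, $I$ is thus a universal polynomial of weight $4$ in these quantities. Averaging over the rotations about $o$, we may take it to be invariant under $U(1)$. The invariant monomials of weight $4$ are $R^2$, $|A|^2$, $R_{1\bar1}$, $A_{11,\bar1\bar1}$ and their conjugates. The Bianchi identity now gives \eqref{list}.
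\end{proof}

The next argument follows the treatment of the eta invariant in \cite{BHR} and of the torsion in \cite{RuS}.

\begin{lem}\label{prim}
In any formula \eqref{list} for $I$, we have $k_1=k_2=k_3=0$. Consequently there are constants $C_1$ and $C_2$ such that
\begin{equation}\label{poly}
\log\det P_\gamma(\hat\theta)-C_1\int\hat R^2d\hat v-C_2\int|\hat A|^2d\hat v
\end{equation}
does not depend on $\hat\theta$.
\end{lem}

\begin{proof}
By Corollary \ref{c41},
\[
k_1\int\hat R^2d\hat v+k_2\int|\hat A|^2d\hat v=\zeta(0,u)=0.
\]
The form $\theta$ gives $k_1=0$, and any form with non zero torsion then gives $k_2=0$.

Put $C_1=-\gamma k_4/2$ and $C_2=-\gamma k_5$. By \eqref{var} and \eqref{anom}, the derivative of \eqref{poly} in the direction $u'$ is $-2\gamma k_3\int u'\hat R_0\,d\hat v$. Its second derivative at $\theta$ is therefore
\[
(u',u'')\mapsto-2\gamma k_3\int u'\,T(2\Delta_b-1)u''\,dv.
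\]
This bilinear form must be symmetric. The integral is antisymmetric, and by \eqref{eig} it is not identically zero. Hence $k_3=0$.
\end{proof}

\subsection{The proof of Theorem \ref{t1}}

Lemmas \ref{prim} and \ref{l21} give \eqref{main}, with $a=4C_1+C_2$ and $b=3C_1$. To compute these constants, we compare the terms of second order in \eqref{main}, using \eqref{conf}, \eqref{boch} and \eqref{eig}.

If $u\in\Ha_{1,1}$, then $u_{11}=0$ and $(\Delta_b^2+T^2)u=4u$. So $H(u)=64\pi^2b$.

If $u\in\Ha_{2,0}\oplus\Ha_{0,2}$, then $|u_{11}|^2$ has mean value $\frac12$ and $(\Delta_b^2+T^2)u=0$. So $H(u)=8\pi^2a$.

For $n=1$ we have $\Omega(z)=\pi^2z^2/\sin^2\pi z$, and Proposition \ref{hess} gives the stated values. It is clear that $b(\gamma)>0$. Also $a(\gamma)>0$, because $\cot\pi z$ and $1-4z^2$ have the same sign on $(0,1)$. \qed

\subsection{The proof of Corollary \ref{c1}}

Both integrals in \eqref{main} are non negative, which gives the inequality. If equality holds, both integrals vanish, and Lemma \ref{l21} gives $\int\hat R^2d\hat v=16\pi^2$. By the Cauchy--Schwarz inequality, equality then holds in \eqref{JL}, so $\hat\theta$ is standard. Conversely, the determinant is invariant under automorphisms and constant rescalings. \qed

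\subsection{The proof of Theorem \ref{t2}}

We use the following result of Beals, Greiner and Stanton \cite{BGS} and Stanton \cite{Sta}; see also \cite[Section 4]{BHR} for the list of invariants. On a closed strictly pseudoconvex three manifold, the heat kernel of $L$ has on the diagonal an asymptotic expansion $\sum_{j\geq0}I_jt^{j-2}$, where $I_2$ has the form \eqref{list} with universal coefficients.

The operator $\hat L$ is unitarily equivalent to $e^{-u/2}Le^{-u/2}$. If $\ker L=0$, the diagonal of the kernel of $|L|^{-s}$ takes the value $I_2$ at $s=0$; the finitely many negative eigenvalues do not affect this value. As in \eqref{anom}, the derivative of $\log\det|L|$ in the direction $u'$ is therefore $-\int u'I_2\,dv$.

On $S^3$ we have $L=P_{1/2}$ and $I_2=I$. So Lemma \ref{prim} applies to the universal coefficients. By \eqref{var}, the expression \eqref{poly} with $|L|$ in place of $P_\gamma$ is then independent of the contact form on every $M$, with
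\[
C_1=\tfrac13\,b(\tfrac12),\qquad C_2=a(\tfrac12)-\tfrac43\,b(\tfrac12).
\]
By \eqref{A3}, after an integration by parts in the case of $b$,
\[
a(\tfrac12)=\frac{2\pi^2\log2-9\zeta_R(3)}{128\pi^4},\qquad b(\tfrac12)=\frac{9\zeta_R(3)-\pi^2\log2}{128\pi^4}.
\]
This proves the first statement. If $A=0$ and $R$ is constant, Lemma \ref{l21} turns it into formula \eqref{main} on $M$, with $\gamma=\frac12$. The right side of that formula is non negative. \qed

\section{The proof of Theorem \ref{t3}}

By Corollary \ref{c41}, $\theta$ is a critical point. The integral in \eqref{h11} is positive. Hence the two second variations of Proposition \ref{hess} have opposite signs as soon as
\[
J(n,\gamma)=\int_0^\gamma(\gamma^2-z^2)\,\Omega(z)\psi(z)\,dz<0.
\]

\subsection{Case $n=2$}

Here $\Omega(z)\psi(z)=-\frac{\pi^2}2z(z^2-\frac14)\tan\pi z$. Put $B(z)=z(z^2-\frac14)(z^2-\frac94)$. By dominated convergence,
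\[
\lim_{\gamma\to3/2}J(2,\gamma)=\frac{\pi^2}2\int_0^{3/2}B(z)\tan\pi z\,dz.
\]
Substitute $z=t$, $z=1-t$ and $z=1+t$ on the three intervals of length $\frac12$. Since $B$ is odd, the integral becomes
\[
\int_0^{1/2}\left(B(t)+B(t-1)+B(t+1)\right)\tan\pi t\,dt
=\int_0^{1/2}t\left(t^2-\frac14\right)\left(3t^2+\frac{53}4\right)\tan\pi t\,dt,
\]
which is negative.

\subsection{Case of large $n$}

Now $z_0=\gamma-\frac12$ is a positive integer, and $c-\gamma\in\{\frac12,1\}$. The function $\log\Omega$ is even and convex on $(-c,c)$, so $\Omega$ increases on $[0,c)$. In what follows, $C$ denotes positive constants independent of $n$.

On $(z_0,\gamma)$ we have $\psi<0$, and on $[\gamma-\frac14,\gamma-\frac18]$ we have $(\gamma^2-z^2)|\psi(z)|\geq1/C$. So the interval $(z_0,\gamma)$ contributes at most $-\Omega(z_0+\frac14)/C$ to $J$.

On $[0,z_0]$ we have $|\psi(z)|\leq C/(1+z)$, and hence $(\gamma^2-z^2)|\psi(z)|\leq C(1+\gamma-z)^2$. By the Stirling formula,
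\[
\frac{\log\Omega(z_0)-\log\Omega(0)}{z_0}\longrightarrow\log16>1.
\]
For large $n$, convexity therefore gives $\Omega(z)\leq\Omega(z_0)e^{z-z_0}$ on $[0,z_0]$. So this interval contributes at most $C\,\Omega(z_0)$.

Finally, the Stirling formula gives $\Omega(z_0+\frac14)/\Omega(z_0)\geq\sqrt n/C$. Hence $J(n,\gamma)<0$ for large $n$, and Theorem \ref{t3} is proved. \qed

\appendix
\section{Some sums and integrals}

Let $Y_0>0$ be an integer or a half integer. Let $\rho$ be an even rational function that is regular on $Y_0+\Z$ and vanishes at the points of $Y_0+\Z$ lying in $(-Y_0,Y_0)$. Then
\begin{equation}\label{A1}
\rsum_{Y\in Y_0+\N}\rho(Y)=-\frac12\sum_{\text{poles of }\rho}\Res\left(\rho(Y)\,\pi\cot\pi(Y-Y_0)\right).
\end{equation}
In particular, the sum is zero if $\rho$ is a polynomial.

To see this, note that the left side is one half of the regularized sum over the whole set $Y_0+\Z$. Write $\rho$ as an even polynomial plus a function that is $O(Y^{-2})$. The polynomial contributes zero, because $1+2\zeta_R(0)=0$, $\zeta_R(-2j)=0$ for $j\geq1$, and $\zeta_H(-2j,\frac12)=0$ for $j\geq0$. The other part is summed by the residue theorem.

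Next, let $g$ be an odd rational function that vanishes at the points of $c+\Z$ lying in $(-c,c)$. Assume that its poles, if any, are simple and lie in $c+\frac12+\Z$. Then, for $0<\gamma<c$,
\begin{equation}\label{A2}
\rsum_{Y\in c+\N}g(Y)\ell(Y)=-\int_0^\gamma g(z)\,\pi\cot\pi(z-c)\,dz.
\end{equation}
Indeed, $\ell(Y)=\int_0^\gamma2Y(Y^2-z^2)^{-1}dz$. The expansions for large $Y$ are uniform in $z$, so the integral commutes with the regularized sum. For all but finitely many $z$, formula \eqref{A1} applies to $2Yg(Y)/(Y^2-z^2)$. Each of the poles $Y=\pm z$ gives the residue $g(z)\pi\cot\pi(z-c)$, and the poles of $g$ are cancelled by zeros of the cotangent.

Last, integration by parts and the Fourier series of $\log\sin\pi z$ give
\begin{equation}\label{A3}
\pi\int_0^{1/2}z\cot\pi z\,dz=\frac{\log2}2,\qquad
\pi\int_0^{1/2}z^3\cot\pi z\,dz=\frac{\log2}8-\frac{9\zeta_R(3)}{16\pi^2}.
\end{equation}

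\end{document}
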